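\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,fullpage,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\tdef}[1]{\textbf{#1}}
\newcommand{\CRY}{\mathrm{CRY}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\N}{\mathbb{N}}

\title{A bijective proof of the Chan--Robbins--Yuen volume formula via lifting of integer flows}
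\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The volume of the Chan--Robbins--Yuen polytope is a product of consecutive Catalan numbers. Zeilberger derived this in 1999 from the Morris constant term identity, and a combinatorial proof has been sought ever since. We give one. Our tool is a map, for integer flows on any acyclic multigraph, resembling the floor lifting that Fang, Li and Lin use on bounded lattice paths. It involves no signs and visits each vertex at most once. On complete multigraphs it proves the recurrence that Morales and Shi isolated as the missing step, and so yields a bijective proof of the full Morris identity. We also obtain an exact uniform sampler for the flows, and a formula for a facet volume that confirms a further conjecture of Chan, Robbins and Yuen.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

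The \tdef{Chan--Robbins--Yuen polytope} $\CRY_N$ is the set of $N\times N$ doubly stochastic matrices $(x_{rs})$ such that $x_{rs}=0$ whenever $s>r+1$. It is a face of the Birkhoff polytope, of dimension $\binom N2$. Chan, Robbins and Yuen~\cite{CRY} conjectured that its normalized volume is
\begin{equation}\label{eq:cry}
\vol\CRY_N=C_1C_2\cdots C_{N-2},\qquad\text{where } C_n=\frac1{n+1}\binom{2n}{n}.
\end{equation}

They also triangulated $\CRY_N$, which turns \eqref{eq:cry} into a counting problem. Write $[n]=\{1,\dots,n\}$. Consider the multigraph on $[n+1]$ with $c$ edges $i\to j$ for all $i<j\le n$ and $b$ edges $i\to n+1$ for all $i\le n$. Let $M_n(a,b,c)$ be the number of ways to put nonnegative integers on its edges so that, at each $v\in[n]$, the outflow exceeds the inflow by $a-1+c(v-1)$. Then $\vol\CRY_N=M_{N-1}(1,1,1)$. For example, $M_3(1,1,1)=2$: vertex $1$ sends nothing, vertex $2$ sends one unit to either $3$ or $4$, and the rest is forced.

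Zeilberger~\cite{Zei} proved \eqref{eq:cry} by recognizing these numbers as constant terms,
\begin{equation}\label{eq:ct}
M_n(a,b,c)=\CT\ \prod_{i=1}^n x_i^{1-a}(1-x_i)^{-b}\prod_{1\le i<j\le n}(x_j-x_i)^{-c},
\end{equation}
where $(x_j-x_i)^{-1}$ stands for $\sum_{f\ge0}x_i^fx_j^{-f-1}$. For positive integers $a,b,c$ and $\gamma=c/2$, they are evaluated by the \tdef{Morris identity}~\cite{Mor}, a relative of the Selberg integral:
\begin{equation}\label{eq:morris}
M_n(a,b,c)=\prod_{j=0}^{n-1}\frac{\Gamma(a+b-1+(n-1+j)\gamma)\,\Gamma(1+\gamma)}{\Gamma(a+j\gamma)\,\Gamma(b+j\gamma)\,\Gamma(1+(j+1)\gamma)}.
\end{equation}
Baldoni and Vergne~\cite{BV} later proved \eqref{eq:morris} with residues, by an integration by parts similar to that of Aomoto~\cite{Aom}.

Much of the subsequent work on flow polytopes was prompted by \eqref{eq:cry}. M\'esz\'aros~\cite{Mes} found further polytopes whose volumes are given by products. Analogues were found for signed graphs~\cite{MM,CKM2}, for Tesler matrices~\cite{MMR} and for multigraphs~\cite{CKM1}. Benedetti et al.~\cite{Ben} built a model of labeled lattice paths that explains the volumes of several other flow polytopes. For $\CRY_N$ itself, however, all proofs known to us pass through an algebraic or analytic evaluation of \eqref{eq:ct}.

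\begin{problem}[see \cite{Mes,Ben,MS}]\label{prob:cry}
Give a combinatorial proof of \eqref{eq:cry}.
\end{problem}

The closest approach is due to Morales and Shi~\cite{MS}. They let each vertex of $[n]$ keep some of its flow, and defined $\Psi_n(k,a,b,c)$ as the number of flows in which exactly $k$ vertices keep a positive amount. Following Baldoni and Vergne, they showed that a short list of relations determines these numbers and implies \eqref{eq:morris}. They explained all the relations combinatorially except one, which they proved algebraically.

\begin{problem}[Morales and Shi \cite{MS}]\label{prob:ms}
For $1\le k\le n$, give a combinatorial proof of
\begin{equation}\label{eq:ms}
\left(kb+\binom k2c\right)\Psi_n(k,a,b,c)=\left((n-k+1)(a-1)+\binom{n-k+1}2c\right)\Psi_n(k-1,a,b,c).
\end{equation}
\end{problem}

We solve both problems with a bijection that has an analogue in a different subject. Fang, Li and Lin~\cite{FLL} recently proved symmetries between the run and return statistics on lattice paths under a boundary, by a map that changes each statistic by one. The map raises a \emph{floor}, that is, a maximal run of east steps, until it meets the boundary or comes to lie just under the next floor. In the second case the next floor is raised in the same way, and so on. A related transfer of boundary contacts appears in the work of Elizalde and Rubey~\cite{ER}.

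Relation \eqref{eq:ms} also asks for a change of one in a statistic. If we read the gaps between floors as the amounts kept at the vertices of a path graph, then our bijection, which we also call lifting, resembles this raising of floors. Our results are the following.
\begin{itemize}
\item On every acyclic multigraph, lifting is a bijection between flows with a marked edge that raises by one the number of vertices keeping a positive amount (Theorem~\ref{thm:lift}). This answers Problem~\ref{prob:ms} (Corollary~\ref{cor:ms}).
\item Iterated lifting gives bijective proofs of the Morris identity (Theorem~\ref{thm:morris}) and of \eqref{eq:cry} with its Narayana refinement (Theorem~\ref{thm:cry}). This answers Problem~\ref{prob:cry}.
\item The flows can be sampled exactly uniformly, without rejection, in polynomial time (Corollary~\ref{cor:sample}).
\item We compute the volume of the facet $x_{33}=0$ of $\CRY_N$, which proves a recurrence conjectured in~\cite{CRY} (Theorem~\ref{thm:facet}).
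\end{itemize}
Our bijections act on marked objects, in the manner of R\'emy's proof of the Catalan formula~\cite{Rem}. The marks can be removed by a general device of Feldman and Propp~\cite{FP}. This gives a bijection with tuples of Dyck paths (Corollary~\ref{cor:tuples}), although not a fast one.

Section~\ref{sec2} introduces slack flows and explains how bounded lattice paths arise among them. Section~\ref{sec3} constructs the bijection. Section~\ref{sec4} specializes it to complete multigraphs, and Section~\ref{sec5} draws the consequences for polytopes. Some remaining questions are collected in Section~\ref{sec6}.

\section{Preliminaries}\label{sec2}

All graphs are finite, may have parallel edges, and have integer vertices. Every edge is directed from its smaller end, the \tdef{tail}, to its larger end, the \tdef{head}. The \tdef{netflow} at a vertex is its outflow minus its inflow, and $\N=\{0,1,2,\dots\}$.

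\subsection{Flow polytopes}

Let $G$ be a graph on $\{0,1,\dots,n+1\}$ in which every $v\in[n]$ has both an incoming and an outgoing edge. Its \tdef{flow polytope} is the set of nonnegative real edge weights with netflow $1$ at $0$ and netflow $0$ at every $v\in[n]$. Volumes are normalized so that a unimodular simplex has volume $1$. We use the following result of Postnikov and Stanley, whose proof in~\cite{MM} is an explicit subdivision into unimodular simplices.

\begin{theorem}[see \cite{MM}]\label{thm:PS}
The volume of the flow polytope of $G$ is the number of $\N$-valued edge weights with netflow $0$ at $0$ and netflow $\operatorname{indeg}(v)-1$ at every $v\in[n]$.
\end{theorem}

For $s\le r$, read the matrix entry $x_{rs}$ as the weight of the edge $s-1\to r$. This identifies $\CRY_N$, together with its lattice, with the flow polytope of the complete graph on $\{0,\dots,N\}$. Theorem~\ref{thm:PS} then gives $\vol\CRY_N=M_{N-1}(1,1,1)$, as stated above.

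\subsection{Slack flows}

A \tdef{network} is a graph $H$ on $\{0,1,\dots,n+1\}$ with no edge from $0$ to $n+1$, together with a linear order on its edges. The vertices in $[n]$ are \tdef{inner}. Edges with tail $0$ are \tdef{source edges}, and edges with head $n+1$ are \tdef{sink edges}.

\begin{definition}\label{def:slack}
A \tdef{slack flow} on $H$ is a pair $(f,s)$, where $f$ is an $\N$-valued function on the edges that vanishes on source edges and $s=(s_1,\dots,s_n)\in\N^n$, such that
\begin{equation}\label{eq:balance}
s_v+\sum_{e\text{ with tail }v}f(e)=\sum_{e\text{ with head }v}\bigl(f(e)+1\bigr)\qquad\text{for all }v\in[n].
\end{equation}
We set $s_0=0$ and $s_{n+1}=\infty$. A vertex $v$ is \tdef{tight} if $s_v=0$, and \tdef{loose} otherwise. An edge is \tdef{tight} if both of its ends are tight, and \tdef{loose} if both are loose. We write $\cS_k(H)$ for the set of slack flows with exactly $k$ loose inner vertices.
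\end{definition}

Solving \eqref{eq:balance} for $v=1,2,\dots$ in turn shows that these sets are finite. The head of a tight edge and the tail of a loose edge are always inner vertices.

We now name the objects counted by the two sums in \eqref{eq:balance}.

\begin{definition}\label{def:face}
Let $(f,s)$ be a slack flow and $v$ an inner vertex.
\begin{itemize}
\item A \tdef{slot} at $v$ is a pair $(e,p)$, where $e$ has head $v$ and $0\le p\le f(e)$.
\item A \tdef{unit} at $v$ is a pair $(e,p)$, where $e$ has tail $v$ and $0\le p<f(e)$.
\end{itemize}
List the slots and the units at $v$ in lexicographic order. If $v$ is tight, the two lists have equal length by \eqref{eq:balance}, and we say that the $i$-th slot and the $i$-th unit \tdef{face} each other.
\end{definition}

This order-preserving matching is a variant of the noncrossing trees used in the subdivision of~\cite{MM}. Any other fixed rule for matching slots with units would serve equally well.

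\subsection{Bounded lattice paths as slack flows}\label{sec:paths}

Suppose that $H$ consists of the edges $e_v\colon v\to v+1$ for $v\in[n]$, together with $\alpha_v$ source edges into each $v\in[n]$. Put
\[
h_v=v+s_1+\dots+s_v,\qquad B_v=2v-1+\alpha_1+\dots+\alpha_v.
\]
Then \eqref{eq:balance} says that $f(e_v)=B_v-h_v$. Slack flows therefore correspond to sequences $1\le h_1<\dots<h_n$ with $h_v\le B_v$. These are the floor heights of a lattice path whose floors have prescribed lengths and lie under a boundary. The number $f(e_v)$ is the room between floor $v$ and the boundary, and $s_{v+1}$ is the room between floor $v$ and the position just under floor $v+1$.

In these terms, the lifting of~\cite{FLL} raises floor $v$ by $\delta=\min\{s_{v+1},f(e_v)\}$. That is, it subtracts $\delta$ from $f(e_v)$ and from $s_{v+1}$, and adds it to $s_v$. In a general network we have to decide which outgoing edge takes the role of $e_v$, and how far its value may drop. Definition~\ref{def:face} will make both decisions.

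\section{Lifting and lowering of slack flows}\label{sec3}

In this section we fix a network $H$ and an integer $1\le k\le n$. Define
\begin{align*}
\cT_{k-1}(H)&:=\{(f,s,e):(f,s)\in\cS_{k-1}(H),\ e\text{ is a tight edge}\},\\
\cL_k(H)&:=\{(f,s,e):(f,s)\in\cS_k(H),\ e\text{ is a loose edge}\}.
\end{align*}

\begin{construction}[Lifting]\label{con:lift}
Given $(f,s,e_0)\in\cT_{k-1}(H)$, let $v$ be the head of $e_0$ and take $(e_0,f(e_0))$ as the current slot. Then do the following.
\begin{enumerate}
\item Let $(e,p)$ be the unit at $v$ that faces the current slot, and let $w$ be the head of $e$.
\item Put $\delta=\min\{s_w,\,f(e)-p\}$. Subtract $\delta$ from $f(e)$ and from $s_w$, and set $s_v=\delta$.
\item If now $s_w>0$, stop and output $(f,s,e)$. Otherwise replace $v$ by $w$, take $(e,p)$ as the current slot, and return to step~1.
\end{enumerate}
The output is denoted by $\phi(f,s,e_0)$.
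\end{construction}

\begin{construction}[Lowering]\label{con:lower}
Given $(f,s,e)\in\cL_k(H)$, put $p=f(e)$. Then do the following.
\begin{enumerate}
\item Let $v$ and $w$ be the tail and the head of $e$, and put $\delta=s_v$. Add $\delta$ to $f(e)$ and to $s_w$, and set $s_v=0$.
\item Let $(e',p')$ be the slot at $v$ that faces the unit $(e,p)$.
\item If the tail of $e'$ is tight and $p'=f(e')$, stop and output $(f,s,e')$. Otherwise replace $(e,p)$ by $(e',p')$ and return to step~1.
\end{enumerate}
The output is denoted by $\overline\phi(f,s,e)$.
\end{construction}

In both constructions, slots and units refer to the current values of $f$ and $s$, and $\infty\pm\delta=\infty$. On the network of Section~\ref{sec:paths} with $p=0$, step~2 of the lifting is the move of~\cite{FLL}. The stopping rules differ in a tie: if a floor reaches the boundary and the position under the next floor simultaneously, the map of~\cite{FLL} stops, whereas ours continues.

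For an example, let $H$ be the complete graph on $[5]$ with an isolated vertex $0$, so that $n=4$. Write $ij$ for the edge $i\to j$ and order the edges lexicographically. Table~\ref{tab} shows a lifting that starts at the tight edge $12$ and ends at the loose edge $34$. The number of loose inner vertices goes from $2$ to $3$.

\begin{table}[ht]
\centering
\caption{A lifting. All values of $f$ and $s$ that are not shown are zero, apart from $s_5=\infty$.}
\label{tab}
\begin{tabular}{cccc@{\qquad}ccc@{\qquad}ccc}
\toprule
$v$&slot&unit&$\delta$&$f(23)$&$f(34)$&$f(45)$&$s_2$&$s_3$&$s_4$\\
\midrule
\multicolumn{4}{c}{input}&1&2&3&0&1&2\\
2&$(12,0)$&$(23,0)$&1&0&2&3&1&0&2\\
3&$(23,0)$&$(34,1)$&1&0&1&3&1&1&1\\
\bottomrule
\end{tabular}
\end{table}

To analyze the constructions we look at a single round. A \tdef{state} is a tuple $(f,s,v,\sigma)$, where $(f,s)\in\cS_{k-1}(H)$, $v$ is a tight inner vertex, and $\sigma$ is a slot at $v$. It is \tdef{initial} if $\sigma=(e,f(e))$ for a tight edge $e$. Let $\Sigma$ be the set of states and $\Sigma_0$ the set of initial ones. We identify $\Sigma_0$ with $\cT_{k-1}(H)$.

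\begin{lemma}\label{lem:round}
One round of Construction~\ref{con:lift} is a bijection
\[
\Sigma\longrightarrow(\Sigma\setminus\Sigma_0)\sqcup\cL_k(H).
\]
Its inverse is given by steps 1 and 2 of Construction~\ref{con:lower}.
\end{lemma}

\begin{proof}
We first show that a round lands in the stated set. Take a state at $v$, let $(e,p)$ be the unit facing its slot, and let $w$ be the head of $e$. Step~2 preserves \eqref{eq:balance}. Indeed, at $v$ the slack gains what $f(e)$ loses, and at $w$, if $w$ is inner, both sides lose $\delta$. The new values satisfy $s_w\ge0$ and $f(e)\ge p\ge0$. There are two cases, according to the values before the step.
\begin{itemize}
\item[(i)] $s_w\le f(e)-p$. Then $w$ is inner and $\delta=s_w$, so the values of $s_v$ and $s_w$ are exchanged. There are still $k-1$ loose inner vertices, $w$ is now tight, and $(e,p)$ is a slot at $w$. We thus obtain a state. It is not initial: if $\delta>0$ then the tail $v$ is loose, and if $\delta=0$ then $p<f(e)$ still holds.
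\item[(ii)] $s_w>f(e)-p$. Then $\delta=f(e)-p\ge1$. The vertex $v$ becomes loose and $w$ stays loose, so we obtain an element of $\cL_k(H)$. The new value of $f(e)$ is $p$.
\end{itemize}

We next show that the lowering steps are defined on the whole target set. From an element of that set we read off a pair $(e,p)$. For a non-initial state it is the slot, and for $(f,s,e)\in\cL_k(H)$ it is $(e,f(e))$. Let $v$ and $w$ be the tail and the head of $e$. The vertex $v$ is inner, because a source edge is not loose, and a state whose slot lies on a source edge is initial. Moreover,
\begin{equation}\label{eq:range}
p\le f(e)\qquad\text{and}\qquad p<f(e)+s_v.
\end{equation}
Indeed, $p=f(e)$ and $s_v=0$ together would make the state initial, and $s_v>0$ when $e$ is loose.

Step~1 of Construction~\ref{con:lower} preserves \eqref{eq:balance} and makes $v$ tight. For a state it exchanges $s_v$ and $s_w$, and for an element of $\cL_k(H)$ it leaves $w$ loose. In both cases the result lies in $\cS_{k-1}(H)$. By the second inequality in \eqref{eq:range}, $(e,p)$ is now a unit at $v$. Hence step~2 produces a state.

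It remains to check that the two maps are inverse. After a lifting round, the pair read off is the unit $(e,p)$ that was used, in both cases (i) and (ii), and we have $s_v=\delta$. So lowering restores $(f,s)$, and then also the slot.

Conversely, lower with $\delta=s_v$, and denote the new values by $f'$ and $s'$. The following lifting round uses the unit $(e,p)$. If we began with a state, then $s'_w=\delta\le f'(e)-p$ by the first inequality in \eqref{eq:range}, so we are in case (i). If we began in $\cL_k(H)$, then $s'_w>\delta=f'(e)-p$, so we are in case (ii). Either way the round moves the same amount $\delta$ back and returns the element we began with.
\end{proof}

\begin{theorem}\label{thm:lift}
For every network $H$ and every $1\le k\le n$, the map $\phi$ is a bijection from $\cT_{k-1}(H)$ to $\cL_k(H)$, with inverse $\overline\phi$. Each of the two maps takes at most $n$ rounds.
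\end{theorem}

\begin{proof}
A lifting round that does not stop increases the vertex $v$ of the state. So from an initial state we reach $\cL_k(H)$ in at most $n$ rounds. By Lemma~\ref{lem:round}, a round can be undone from every element of $\cL_k(H)$ and from every non-initial state, and in the latter case this decreases $v$. So from $\cL_k(H)$ we reach an initial state in at most $n$ inverse rounds. The test in step~3 of Construction~\ref{con:lower} is exactly the test for being initial. Thus $\phi$ and $\overline\phi$ traverse the same chains of states in opposite directions.
\end{proof}

\begin{remark}
The equality between the numbers of slots and units at $v$ corresponds to the fact that a derivative $x_v\,\partial/\partial x_v$ has constant term zero. In this sense Theorem~\ref{thm:lift} is a sign-free form of the integration by parts in~\cite{Aom,BV,MS}.
\end{remark}

\section{The Morris identity}\label{sec4}

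For $n,a\ge1$ and $b,c\ge0$, let $H_n(a,b,c)$ be the network with $a-1$ source edges and $b$ sink edges at each inner vertex, and $c$ edges between any two inner vertices. On this network, \eqref{eq:balance} says that $s_v$ plus the netflow at $v$ equals $a-1+c(v-1)$. We write
\[
\cS_{n,k}(a,b,c):=\cS_k(H_n(a,b,c)),\qquad \cF_n(a,b,c):=\cS_{n,0}(a,b,c).
\]
Then $|\cS_{n,k}(a,b,c)|=\Psi_n(k,a,b,c)$ and $|\cF_n(a,b,c)|=M_n(a,b,c)$. Let $p_k$ and $q_k$ be the two coefficients in \eqref{eq:ms}:
\[
p_k=kb+\binom k2c,\qquad q_k=(n-k+1)(a-1)+\binom{n-k+1}2c.
\]

\begin{corollary}\label{cor:ms}
For $1\le k\le n$, lifting is a bijection
\[
\cS_{n,k-1}(a,b,c)\times[q_k]\longrightarrow\cS_{n,k}(a,b,c)\times[p_k].
\]
In particular, \eqref{eq:ms} holds.
\end{corollary}

\begin{proof}
With $k$ loose inner vertices, the loose edges are the $\binom k2c$ edges among them and their $kb$ sink edges. With $k-1$ loose inner vertices there are $n-k+1$ tight ones, and the tight edges are the edges among these and their source edges. There are $q_k$ of them. Encode the marked edge by its rank among the tight or the loose edges, and apply Theorem~\ref{thm:lift}.
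\end{proof}

The next lemma contains two of the relations that Morales and Shi~\cite{MS} explained combinatorially. We repeat the short argument.

\begin{lemma}\label{lem:ends}
There are bijections
\begin{enumerate}
\item $\cS_{n,n}(a,b,c)\to\cF_n(a-1,b+1,c)$ for $a\ge2$;
\item $\cS_{n,n-1}(1,b,c)\to\cF_{n-1}(c,b+1,c)$ for $n\ge2$ and $c\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), at every inner vertex $v$ delete one source edge, and replace the slack by a new sink edge of value $s_v-1$. Both sides of \eqref{eq:balance} drop by one, and the operation is reversible.

For (2), vertex $1$ has no incoming edge. Hence it is tight, its outgoing edges have value $0$, and the vertices $2,\dots,n$ are all loose. Delete the sink edges of vertex $1$ and regard it as the source. This identifies $\cS_{n,n-1}(1,b,c)$ with $\cS_{n-1,n-1}(c+1,b,c)$, to which (1) applies.
\end{proof}

\begin{theorem}\label{thm:morris}
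Let $n,a,b,c$ be positive integers. Iterated lifting gives bijections
\begin{align}
\cF_n(a,b,c)\times\prod_{k=1}^{n}[q_k]&\longrightarrow\cF_n(a-1,b+1,c)\times\prod_{k=1}^{n}[p_k]&&(a\ge2),\label{eq:bij1}\\
\cF_n(1,b,c)\times\prod_{k=1}^{n-1}[q_k]&\longrightarrow\cF_{n-1}(c,b+1,c)\times\prod_{k=1}^{n-1}[p_k]&&(a=1,\ n\ge2).\label{eq:bij2}
\end{align}
Consequently, the Morris identity \eqref{eq:morris} holds.
\end{theorem}

\begin{proof}
Apply Corollary~\ref{cor:ms} for $k=1,2,\dots$ in turn, and finish with Lemma~\ref{lem:ends}. This gives the two bijections.

With $\gamma=c/2$, we have $p_k=k(b+(k-1)\gamma)$ and $q_k=(n-k+1)(a-1+(n-k)\gamma)$. All those occurring in \eqref{eq:bij1} and \eqref{eq:bij2} are positive. Taking cardinalities, we obtain
\begin{align}
M_n(a,b,c)&=M_n(a-1,b+1,c)\prod_{j=0}^{n-1}\frac{b+j\gamma}{a-1+j\gamma}&&(a\ge2),\label{eq:rec1}\\
M_n(1,b,c)&=M_{n-1}(c,b+1,c)\,\frac{\prod_{j=0}^{n-2}(b+j\gamma)}{n!\,\gamma^{n-1}}&&(n\ge2).\label{eq:rec2}
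\end{align}
Together with $M_1(1,b,c)=1$, these determine all values by induction on $(n,a)$ in lexicographic order.

It remains to compare with the right-hand side of \eqref{eq:morris}. That product equals $1$ for $n=a=1$, and it satisfies \eqref{eq:rec1} because $\Gamma(z+1)=z\Gamma(z)$. Its value at $(n,1,b,c)$ divided by its value at $(n-1,c,b+1,c)$ is
\[
\Gamma(b+(n-1)\gamma)\cdot\frac{\prod_{j=0}^{n-2}\Gamma(b+1+j\gamma)}{\prod_{j=0}^{n-1}\Gamma(b+j\gamma)}\cdot\frac{\Gamma(1+\gamma)\prod_{j=2}^{n}\Gamma(j\gamma)}{\prod_{j=1}^{n}\Gamma(1+j\gamma)}
=\frac{\prod_{j=0}^{n-2}(b+j\gamma)}{\prod_{j=2}^{n}j\gamma}.
\]
So it satisfies \eqref{eq:rec2} as well.
\end{proof}

Corollary~\ref{cor:ms} also gives, now bijectively, the refinement of~\cite{MS}:
\[
\Psi_n(k,a,b,c)=\binom nk M_n(a,b,c)\prod_{j=1}^k\frac{a-1+(n-j)\gamma}{b+(j-1)\gamma}.
\]
Running the bijections backwards generates flows at random.

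\begin{corollary}\label{cor:sample}
Let $n,a,b,c$ be positive integers. An exactly uniform element of $\cF_n(a,b,c)$ is produced by $n(a-1)+c\binom n2$ lowerings, each applied at a uniformly chosen loose edge. The running time is polynomial in $n,a,b,c$.
\end{corollary}

\begin{proof}
Lowering a uniform element of $\cS_{n,k}\times[p_k]$ gives a uniform element of $\cS_{n,k-1}\times[q_k]$, whose first coordinate is uniform. Start from the one-element set $\cF_1(1,b',c)$, where $b'=b+a-1+c(n-1)$, and invert \eqref{eq:bij1} and \eqref{eq:bij2} until $\cF_n(a,b,c)$ is reached.

For each $m<n$, passing from $\cF_m(1,\cdot,c)$ to $\cF_{m+1}(1,\cdot,c)$ takes $m(c-1)+m=mc$ lowerings. The final passage to $\cF_n(a,b,c)$ takes $n(a-1)$ more. Each lowering has at most $n$ rounds, and the numbers of edges, slots and units are polynomially bounded throughout.
\end{proof}

\section{Applications to some flow polytopes}\label{sec5}

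\subsection{The Chan--Robbins--Yuen polytope}

In this subsection $a=b=c=1$, and we omit these parameters. Let $\c{}$\unskip\ignorespaces$\cD_n$ be the set of Dyck paths of semilength $n$, and let $\cD_{n,k}$ be the subset of those with $k+1$ peaks. Put
\[
W_k=\prod_{j=1}^k\bigl([j+1]\times[j]\bigr).
\]

\begin{theorem}\label{thm:cry}
For $0\le k\le n-1$ there is a bijection
\begin{equation}\label{eq:narayana}
\cS_{n,k}\times W_k\longrightarrow\cF_n\times\cD_{n,k}\times W_k,
\end{equation}
made of $k$ lowerings and one cyclic rotation of a word. Consequently,
\[
|\cS_{n,k}|=|\cD_{n,k}|\cdot C_1C_2\cdots C_{n-1}\qquad\text{and}\qquad\vol\CRY_N=C_1C_2\cdots C_{N-2}.
\]
\end{theorem}

\begin{proof}
Here $p_j=\binom{j+1}2$ and $q_j=\binom{n-j+1}2$. An element of $[j+1]\times[j]$ encodes an ordered pair of distinct elements of $[j+1]$. We may therefore view it as a loose edge together with an orientation. In the same way, an element of $[n-j+1]\times[n-j]$ is a tight edge together with an orientation. Lowering for $j=k,k-1,\dots,1$ and carrying the orientations along gives a bijection
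\[
\cS_{n,k}\times W_k\longrightarrow\cF_n\times\prod_{j=1}^k[n-j+1]\times\prod_{j=1}^k[n-j].
\]
The last two factors encode words of $k$ distinct letters over $[n]$ and over $[n-1]$. Equivalently, they encode two permutations of $[k]$, a $k$-subset of $[n]$ and a $k$-subset of $[n-1]$.

The two subsets are the partial sums of compositions $(u_0,\dots,u_k)$ of $n+1$ and $(d_0,\dots,d_k)$ of $n$. Form the word $U^{u_0}D^{d_0}\cdots U^{u_k}D^{d_k}$. By the cycle lemma~\cite{DM}, exactly one of its rotations consists of $U$ followed by a Dyck path. This path has $k+1$ peaks, and we mark the one that comes from $U^{u_0}D^{d_0}$. Pairs of subsets thus correspond bijectively to $\cD_{n,k}\times[k+1]$. The rank of the marked peak and the Lehmer codes of the two permutations together form an element of $W_k$. This proves \eqref{eq:narayana}.

Next, in a flow of $\cF_{n+1}$ the vertex $n+1$ has a single outgoing edge, whose value is determined by the others. Delete this edge. For $v\le n$, keep $v\to n+1$ as the sink edge of $v$, and use the value on $v\to n+2$ as the slack $s_v$. Since vertex $1$ is always tight, we get a bijection
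\begin{equation}\label{eq:split}
\cF_{n+1}\longrightarrow\bigsqcup_{k=0}^{n-1}\cS_{n,k}.
\end{equation}
By \eqref{eq:narayana} and \eqref{eq:split}, $|\cF_{n+1}|=|\cD_n|\cdot|\cF_n|=C_n|\cF_n|$. As $|\cF_1|=1$ and $\vol\CRY_N=|\cF_{N-1}|$, both formulas follow.
\end{proof}

The numbers $|\cD_{n,k}|$ are the Narayana numbers. The refinement of \eqref{eq:cry} by these numbers was also conjectured in~\cite{CRY} and proved analytically in~\cite{Zei}; see~\cite{Mes,MS} for its interpretation by flows.

\begin{corollary}\label{cor:tuples}
There is an explicit bijection from $\cF_{N-1}$ to $\cD_1\times\cD_2\times\dots\times\cD_{N-2}$.
\end{corollary}

\begin{proof}
By \eqref{eq:split} and induction, it suffices to cancel $W_k$ in \eqref{eq:narayana}. We recall how this is done, following Feldman and Propp~\cite{FP}. Let $\theta\colon A\times W\to B\times W$ be a bijection of nonempty finite sets, and fix $w_0\in W$. In our case $w_0$ has all entries equal to $1$.

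Let $g(x)$ be the first coordinate of $\theta(x,w_0)$, and $h(y)$ that of $\theta^{-1}(y,w_0)$. The set $A_0$ of periodic points of $h\circ g$ is nonempty, and $g$ restricts to a bijection $g_0$ from $A_0$ onto a subset $B_0$ of $B$. We use $g_0$ on $A_0$.

For an element of $(A\setminus A_0)\times W$, apply $\theta$. As long as the result $(y,w)$ has $y\in B_0$, replace it by $\theta(g_0^{-1}(y),w)$. Since $\theta$ and $g_0^{-1}$ are injective, no element is visited twice, and the procedure can be reversed. It is therefore a bijection onto $(B\setminus B_0)\times W$. Repeat with these smaller sets until they are empty.
\end{proof}

\subsection{Facets}

For $N\ge4$, let $A_N$ and $B_N$ now denote the volumes of the facets $x_{22}=0$ and $x_{33}=0$ of $\CRY_N$, and let $\rho_N=B_N/A_N$. From a table of facet volumes, Chan, Robbins and Yuen~\cite{CRY} conjectured the recurrence
\begin{equation}\label{eq:facetrec}
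(N-1)(\rho_{N+1}-\rho_N)=(N+2)(\rho_{N+2}-\rho_{N+1}).
\end{equation}
We are not aware of an earlier proof. Ours uses lifting on a network that has no sink edges.

We first record two consequences of Theorem~\ref{thm:morris}. By the duplication formula for $\Gamma$,
\begin{equation}\label{eq:a11}
M_n(a,1,1)=\prod_{j=0}^{n-1}\frac{2^j}{(j+1)!}\cdot\frac{\Gamma(a+(n-1+j)/2)}{\Gamma(a+j/2)}.
\end{equation}
Cancelling common factors, we deduce
\begin{equation}\label{eq:ratio}
\frac{M_{n+1}(a,1,1)}{M_n(a+1,1,1)}=\frac{2^n}{(n+1)!}\cdot\frac{\Gamma(a+\frac n2)\,\Gamma(a+\frac{n+1}2)}{\Gamma(a)\,\Gamma(a+\frac12)}=\frac{(2a)(2a+1)\cdots(2a+n-1)}{(n+1)!}.
\end{equation}

\begin{theorem}\label{thm:facet}
For $N\ge4$,
\[
A_N=\frac{6}{N(N-1)}\prod_{i=1}^{N-2}C_i\qquad\text{and}\qquad B_N=\left(\frac{11}6-\frac{10}{N(N-1)}\right)A_N.
\]
In particular, \eqref{eq:facetrec} holds.
\end{theorem}

\begin{proof}
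The two facets are the flow polytopes of the complete graph on $\{0,\dots,N\}$ with the edge $1\to2$, respectively $2\to3$, removed. We apply Theorem~\ref{thm:PS}. It gives $A_4=B_4=1$, in agreement with the claim, so let $m=N-4\ge1$.

Without the edge $1\to2$, the vertices $1$ and $2$ send nothing. Hence $A_N=M_{N-3}(3,1,1)$. By \eqref{eq:ratio} with $a=1$, we have $\vol\CRY_N=M_{N-2}(2,1,1)$. By \eqref{eq:ratio} with $a=2$, this equals $A_N\cdot N(N-1)/6$. This is the first formula.

For the second, renumber the vertices $4,\dots,N$ as $1,\dots,m+1$. For $\mu\in\N^m$, let $\kappa(\mu)$ be the number of $\N$-valued flows on the complete graph on $[m+1]$ with netflow $\mu_v$ at each $v\in[m]$. Put $\nu=(3,4,\dots,m+2)$. Let $\epsilon_1,\dots,\epsilon_m$ be the standard basis vectors, and let $\epsilon_{m+1}=0$. In the first facet, the old vertex $3$ sends two units into $[m+1]$. In the second, the old vertices $2$ and $3$ send one unit each into $[m+1]$. Thus
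\[
A_N=\sum_{1\le i\le j\le m+1}\kappa(\nu+\epsilon_i+\epsilon_j),\qquad B_N=\sum_{1\le i,j\le m+1}\kappa(\nu+\epsilon_i+\epsilon_j),
\]
and $B_N-A_N$ is the sum over $i<j$.

Let $I\subseteq[m]$, and take a flow $f$ counted by $\kappa(\nu+\sum_{i\in I}\epsilon_i)$. Delete the edges $v\to m+1$, and put $s_v=f(v\to m+1)$ for $v\in I$ and $s_v=f(v\to m+1)+1$ for $v\notin I$. This is a bijection onto the slack flows on $H_m(5,0,1)$ whose tight inner vertices all lie in $I$. Let $y_t$ be the number of slack flows on this network with exactly $t$ tight inner vertices. The numbers of pairs $\{i,j\}\subseteq[m+1]$ that contain a given set of size $0$, $1$ and $2$ are $\binom{m+1}2$, $m$ and $1$. Hence
\[
B_N-A_N=\binom{m+1}2y_0+m\,y_1+y_2.
\]
Corollary~\ref{cor:ms} with $k=m$ and $k=m-1$ gives
\[
4y_1=\binom m2y_0,\qquad 9y_2=\binom{m-1}2y_1,
\]
where for $m=1$ the second relation reads $0=0$. Therefore
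\[
B_N-A_N=\left(\frac{m(m+1)}2+\frac{m^2(m-1)}8+\frac{m(m-1)^2(m-2)}{144}\right)y_0=\frac{m(m+2)(m+5)(m+7)}{144}\,y_0.
\]
By Lemma~\ref{lem:ends}(1), $y_0=M_m(4,1,1)$. So \eqref{eq:ratio} with $a=3$ gives $A_N=(m+2)(m+3)(m+4)(m+5)\,y_0/120$. We conclude that
\[
\rho_N=1+\frac{5m(m+7)}{6(m+3)(m+4)}=\frac{11}6-\frac{10}{N(N-1)}.
\]
Then $\rho_{N+1}-\rho_N=20/((N-1)N(N+1))$, which implies \eqref{eq:facetrec}.
\end{proof}

For $N=4,5,6,7$, the pairs $(A_N,B_N)$ are $(1,1)$, $(3,4)$, $(28,42)$ and $(840,1340)$.

\subsection{The Tesler polytope}

The \tdef{Tesler polytope} consists of the nonnegative real flows on the complete graph on $[n+1]$ with netflow $1$ at each vertex of $[n]$. It is a lattice polytope of dimension $\binom n2$. M\'esz\'aros, Morales and Rhoades~\cite{MMR} computed its volume with a constant term identity. Their formula also follows from lifting.

\begin{corollary}[\cite{MMR}]
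The Tesler polytope has volume $\binom n2!\;2^{\binom n2}\big/\prod_{i=1}^ni!$.
\end{corollary}

\begin{proof}
Let $E(t)$ be its Ehrhart polynomial, which counts integer flows with netflow $(t,\dots,t)$. The number $M_n(t+1,1,1)$ counts those with netflow $(t,t+1,\dots,t+n-1)$. Adding flow on the edges into $n+1$ shows that
\[
E(t)\le M_n(t+1,1,1)\le E(t+n).
\]
So $E(t)$ and $M_n(t+1,1,1)$ have the same leading term as $t\to\infty$. By \eqref{eq:a11}, this term is $(2t)^{\binom n2}/\prod_{i=1}^ni!$.
\end{proof}

\section{Concluding remarks}\label{sec6}

The lifting of Theorem~\ref{thm:lift} is defined on every network. Completeness of the graph is used only to make the numbers of tight and loose edges depend on $k$ alone, and this is what produces product formulas. It would be interesting to know what the theorem yields for the other flow polytopes whose volumes are products, and whether it extends to the signed graphs of~\cite{MM,CKM2}. We have also not determined the volumes of all the facets of $\CRY_N$.

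The bijections of Theorems~\ref{thm:morris} and~\ref{thm:cry} run in polynomial time, but they carry auxiliary factors. Corollary~\ref{cor:tuples} removes these factors by a procedure for which we have no polynomial bound. This leaves the following question.

\begin{problem}
Find a bijection from $\cS_{n,k}(1,1,1)$ to $\cF_n(1,1,1)\times\cD_{n,k}$ that is given by a direct rule and can be computed in polynomial time.
\end{problem}

\end{document}
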